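# Overfitting as a projection: training logits of multiclass max-margin classifiers

Claude

*Autonomous unpublished manuscript*

## Abstract

Lyu, Zhou and Zhong proved that the training logits of a support vector machine on an isotropic two-class Gaussian mixture follow a rectified Gaussian law. They conjectured that with more classes the law is a Gaussian projected onto a polytope. We prove this conjecture for any fixed number of classes, allowing class-dependent covariances and margins and non-Gaussian features. A variational problem with a matrix-valued budget determines the sharp separability threshold, the margin, the test errors and the logit distributions. The training law of each class is the projection of its test law onto the polyhedron of margin constraints, in a deterministic, well-conditioned metric. We also show that truncation of the scalar margin needs no model. For any feature distribution, dimension and imbalance, it holds in a class of size $n_k$ with the optimal error $O(n_k^{-1/2})$.

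***Keywords:*** imbalanced classification, multiclass support vector machine, overfitting, separability, leave-one-out

## 1 Introduction

In high dimensions a linear classifier often fits its training set perfectly and still errs on new data, especially on small classes. The distribution of its logits shows how this happens. We observe $n$ points $(x_i,y_i)\in\mathbb R^d\times[K]$, with $n_k$ in class $k$. We fit logits $f(x)=W^\top x+b\in\mathbb R^K$ by the hard-margin support vector machine (SVM)

$$
\text{maximize }\kappa\quad\text{subject to}\quad f_{y_i}(x_i)-f_l(x_i)\ge\kappa\tau_{y_il}\ \ (i\le n,\ l\ne y_i),\qquad \|W\|_F\le1. \tag{1}
$$

The fixed constants $\tau_{kl}>0$ allow margins to be rebalanced between classes. Let $(\hat f,\hat\kappa)$ be a solution. The *empirical logit distribution* (ELD) $\hat\nu_k$ is the empirical law of $\hat f(x_i)$ over class $k$. The *testing logit distribution* (TLD) $\hat\nu_k^{\rm test}$ is the law of $\hat f(x)$ for a new point of class $k$, given the training data.

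Lyu, Zhou and Zhong [1, Theorem 4.1] found these laws for $K=2$, features $\mathsf N(\pm\mu,I_d)$ and $n/d\to\delta$. Below a critical $\delta$ the data are separable, the TLD is Gaussian, and the ELD is that Gaussian rectified at the margin. They observed the same shape on real data, and they left multiple classes and non-isotropic covariances as conjectures [1, Section 7].

**Challenges of many classes.** For $K\ge3$ the weights form a matrix, and Gordon's inequality, the main tool of [1], no longer gives a matching scalar problem. A projection onto a polytope also depends on a metric, which plays no role in one dimension.

**Challenges of a hard margin.** A single constraint can destroy separability. Limit theorems for smooth penalized losses therefore do not locate the threshold. They also leave open whether the metric degenerates as the constraints harden.

**Our goal.** We answer three questions.

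- **Q1.** When are $K$ classes linearly separable, and with what margin?
- **Q2.** How are the training logits related to the test logits?
- **Q3.** How much of this relation depends on the data model?

### 1.1 Characterizing overfitting via projection

**Theorem 1.1** (informal version of Theorem 4.1). *Consider $K$ overlapping classes whose features have well-conditioned covariances and concentrated quadratic forms. A variational problem defines a threshold $\delta_c$. With high probability the data are separable if $\delta<\delta_c$ and not separable if $\delta>\delta_c$. For $\delta<\delta_c$, the same problem gives the asymptotic margin, errors, TLD and ELD, and*
$$
W_2\big(\hat\nu_k,\ (\Pi_k)_\sharp\,\hat\nu_k^{\rm test}\big)\xrightarrow{\rm p}0 .
$$
*Here $\Pi_k$ projects onto the logit vectors that satisfy the constraints of class $k$, in a deterministic Euclidean metric.*

Three features deserve comment.

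- *Overfitting effect.* Training moves the mass that violates the margin to the faces of a polyhedron and leaves the rest in place. For $K=2$ this is rectification.
- *The metric does not degenerate.* This fact is special to the constraints in (1). It follows from a dimension count and a Vandermonde argument (Appendix D, Step 4).
- *The TLD need not be Gaussian.* It is a fixed projection of the true feature law, convolved with a Gaussian.

### 1.2 Truncation without a model

Theorem 5.1 shows that in every class the training margins follow the test margins truncated at $\hat\kappa$, with a finite-sample error $O(n_k^{-1/2})$. It assumes only i.i.d. sampling within the class. For $K=2$ it describes the whole ELD, which explains why [1] saw truncation on real data.

## 2 Related work

**Binary max-margin classification.** Thresholds and exact errors for Gaussian features appear in [2–6], and [7] proves universality for binary max-margin classifiers. The transport budget in [1] comes from projection pursuit [8]. Our passage from soft to hard margins bounds the dual variables through a restricted singular value, an idea used in [7].

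**Vector-valued outputs.** Loureiro et al. [9] derive self-consistent equations for regularized convex losses on Gaussian mixtures with general covariances. These are extended in [10] under a Gaussian projection hypothesis. Asgari, Montanari and Saeed [11] treat smooth multi-index losses with Gaussian covariates, including multinomial regression, through an infinite-dimensional variational problem. For Gaussian data, the equations of our auxiliary Proposition A.1 are essentially those of [9]. We know of no earlier proof of the threshold or the logit law for (1) with $K\ge3$, even in the isotropic Gaussian case.

**Non-Gaussian features.** Our leave-one-out expansion follows El Karoui [12]; see [13] for softmax classifiers. Test scores of the form "projected feature plus Gaussian" appear in [14, 15]. Zhang et al. [16] prove this form for scalar smooth losses and general penalties under a Poincaré inequality.

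**Sample compression.** Campi and Garatti [17, 18] show that the fraction of support points estimates the probability of violating the margin, for any distribution. The atom at $\hat\kappa$ in Theorem 5.1 is in substance their result, and we use their moment identity. To obtain the whole distribution, we combine it with a conditional independence property familiar from random convex hulls [19].

## 3 Preliminaries

### 3.1 SVM and linear separability

Problem (1) depends only on differences of logits. We therefore take logits in $\mathcal Z=\{u\in\mathbb R^K:\sum_lu_l=0\}$, identified isometrically with $\mathbb R^q$, where $q=K-1$. Put $a_{kl}=e_k-e_l$. For each $k$, the vectors $(a_{kl})_{l\ne k}$ form a basis of $\mathcal Z$. The constraints of class $k$ define the polyhedron
$$
\mathcal P_k(\kappa)=\{u\in\mathcal Z:\langle a_{kl},u\rangle\ge\kappa\tau_{kl}\ \text{for all } l\ne k\}.
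$$
The data are *separable* if $\hat\kappa>0$. For $V\succ0$, let $\Pi^V_{k,\kappa}(g)$ minimize $(u-g)^\top V^{-1}(u-g)$ over $u\in\mathcal P_k(\kappa)$.

### 3.2 Data model

The samples are independent, and class $k$ has law $P_k$. Labels are deterministic; if they are random, condition on them. The laws $P_k$ may depend arbitrarily on $d$, subject to the following assumptions with fixed constants $c,C>0$.

**(A1)** $K$ is fixed and $n_k/d\to\delta\pi_k$, where $\delta,\pi_k>0$ and $\sum_k\pi_k=1$. Under $P_k$, $x=\mu_k+z$, where $z$ is centered with covariance $\Sigma_k$. Also $|\mu_k|\le C$ and $cI\preceq\Sigma_k\preceq CI$.

**(A2)** For every matrix $M$ and every $t>0$,
$$\mathbb P\big(|z^\top Mz-\operatorname{Tr}M\Sigma_k|>t\big)\le2\exp\big(-c\min\{t^2/\|M\|_F^2,\ t/\|M\|\}\big).$$

**(A3)** For $k\ne l$ and every affine function $g(x)=\langle v,x\rangle+\beta$,
$$\mathbb E_{P_k}\,g(x)_-+\mathbb E_{P_l}\,g(x)_+\ge c\,(|v|^2+\beta^2)^{1/2}.$$

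Assumption (A2) holds for $z=\Sigma_k^{1/2}z'$ with independent, standardized sub-Gaussian coordinates [20], and for Lipschitz images of Gaussian vectors [21]. Assumption (A3) says that no two classes are linearly separable in the population. Gaussian mixtures satisfying (A1) satisfy both.

### 3.3 Notations and standard tools

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_p$ for the $L^p$ norm. Also $t_\pm=\max\{\pm t,0\}$, and $\theta=(W,b)$ with $|\theta|^2=|W|^2+|b|^2$. The constants $c,C$ may change from line to line. We use the following facts.

- By (A2) with $M$ of rank one, $z$ is sub-Gaussian. Hence the data matrix has operator norm $O(\sqrt n)$ in every $L^p$ and with probability tending to one [22].
- *Efron–Stein:* $\operatorname{Var}h\le\sum_i\mathbb E(h-h_i)^2$ if $h_i$ does not depend on sample $i$.
- *Martingale CLT* [23]: suppose martingale differences satisfy $\mathbb E\max_jY_j^2\to0$ and $\sum_jY_j^2\to\sigma^2$ in probability. Then $\sum_jY_j\Rightarrow\mathsf N(0,\sigma^2)$.
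- *Symmetrization and contraction* [24]: for $m$ i.i.d. points and independent random signs $\sigma_j$,
$$\mathbb E\sup_g\Big[\mathbb Eg(x)_--\frac1m\sum_jg(x_j)_-\Big]\le2\,\mathbb E\sup_g\frac1m\sum_j\sigma_jg(x_j).$$
- *DKW inequality* [25]: the empirical distribution function of $N$ i.i.d. variables has uniform error at most $\sqrt{t/(2N)}$, with probability at least $1-2e^{-t}$.

## 4 Precise asymptotics of the logit distributions

### 4.1 General mixtures

Let $W$ be a square-integrable random $d\times q$ matrix. It is defined jointly with independent standard Gaussian matrices $H_1,\dots,H_K\in\mathbb R^{d\times m}$, where $m$ is arbitrary. Put
$$
\bar W=\mathbb EW,\qquad\tilde W=W-\bar W,\qquad Q_k=\mathbb E[\tilde W^\top\Sigma_k\tilde W],\qquad B_k=\mathbb E[H_k^\top\Sigma_k^{1/2}W].
$$
For each $k$, let $\xi_k\in\mathcal Z$ be a random vector defined jointly with an independent pair $x\sim P_k$, $\gamma\sim\mathsf N(0,I_q)$. For $b\in\mathcal Z$, call the triple $(W,b,\xi)$ **$\delta$-admissible** if
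$$
\mathbb E[\xi_k\xi_k^\top]\preceq\frac{B_k^\top B_k}{\delta\pi_kd}\qquad\text{for all }k. \tag{2}
$$
The test and training logits of the triple are
$$
G_k=\bar W^\top x+b+Q_k^{1/2}\gamma,\qquad U_k=G_k+\xi_k .
$$
Thus weight spent on the noise $H_k$ buys a budget for moving the training logits of class $k$. Bessel's inequality gives $B_k^\top B_k\preceq dQ_k$, so
$$
\mathbb E[\xi_k\xi_k^\top]\preceq Q_k/(\delta\pi_k). \tag{3}
$$
The variational problem and its threshold, both depending on $d$, are
$$
\kappa^*(\delta)=\sup\big\{\kappa:\ (W,b,\xi)\ \delta\text{-admissible},\ \ \mathbb E|W|^2\le1,\ \ U_k\in\mathcal P_k(\kappa)\ \text{a.s. for all }k\big\}, \tag{4}
$$
$$
\delta_c=\sup\{\delta:\kappa^*(\delta)>0\}.
$$
The function $\kappa^*$ is nonnegative and nonincreasing. A sequence of feasible triples is *asymptotically optimal* if its margin is $\kappa^*-o(1)$.

**Theorem 4.1.** *Assume (A1)–(A3) and let $d\to\infty$.*

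**(a) (Phase transition)** *With probability tending to one, the data are separable if $\delta<\liminf\delta_c$ and not separable if $\delta>\limsup\delta_c$.*

**(b) (Margin convergence)** *For every $\delta$, $\hat\kappa-\kappa^*\to0$ in every $L^p$, $p<\infty$. This part does not need (A3).*

*Now let $\delta<\liminf\delta_c$, and let $(W^*,b^*,\xi^*)$ be any asymptotically optimal sequence. Limits of random quantities are in probability.*

**(c) (Variational problem)** *We have $\liminf\kappa^*>0$, and $Q_k^*\succeq cI$ for large $d$. There are deterministic matrices $cI\preceq V_k\preceq CI$, independent of the chosen sequence, such that*
$$\big\|U_k^*-\Pi^{V_k}_{k,\kappa^*}(G_k^*)\big\|_2\to0 .$$

**(d) (Parameter convergence)** *For deterministic $v,M$ with $|v|,\|M\|\le C$,*
$$\hat b-b^*\to0,\qquad(\hat W-\mathbb EW^*)^\top v\to0,\qquad\hat W^\top M\hat W-\mathbb E[W^{*\top}MW^*]\to0 .$$

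**(e) (Asymptotic errors)** *The test error on class $k$ differs from $\mathbb P(\arg\max_l(G_k^*)_l\ne k)$ by a quantity tending to zero.*

**(f) (ELD/TLD convergence)** *$W_2(\hat\nu_k^{\rm test},\operatorname{Law}G_k^*)\to0$ and $W_2(\hat\nu_k,\operatorname{Law}U_k^*)\to0$. Consequently*
$$W_2\Big(\hat\nu_k,\ \big(\Pi^{V_k}_{k,\hat\kappa}\big)_\sharp\,\hat\nu_k^{\rm test}\Big)\to0 .$$

By (d) and (f), the solution of (4) is asymptotically unique in all these respects. The $V_k$ satisfy the self-consistent equations (A.2) for the loss of Appendix C.

### 4.2 Gaussian mixtures

In the isotropic case, (4) does not depend on $d$. This settles the multiclass conjecture of [1].

**Corollary 4.2.** *Let $P_k=\mathsf N(\mu_k,I_d)$, where the means are fixed vectors of $\mathbb R^r\subset\mathbb R^d$. Then (4) is equivalent to maximizing $\kappa$ over $M\in\mathbb R^{r\times q}$, $Q\succeq0$, $b$ and $\xi$, subject to*
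$$
|M|^2+\operatorname{Tr}Q\le1,\qquad\sum_k\pi_k\mathbb E[\xi_k\xi_k^\top]\preceq Q/\delta,\qquad G_k+\xi_k\in\mathcal P_k(\kappa)\ \text{a.s.},
$$
*where $G_k\sim\mathsf N(M^\top\mu_k+b,\ M^\top M+Q)$. For $\delta<\delta_c$, a maximizer exists, and there is one matrix $V\succ0$ such that, for every $k$,*
$$\hat\nu_k^{\rm test}\to\operatorname{Law}G_k^*,\qquad\hat\nu_k\to\operatorname{Law}\Pi^V_{k,\kappa^*}(G_k^*)$$
*in $W_2$, in probability.*

For $K=2$, put $M=\rho\mu/|\mu|$ and $Q=1-\rho^2$. Up to a rescaling of $\tau$, this is the variational problem of [1].

**Remark 4.3.** Take $K=2$ and a common covariance with eigenvalues $\lambda_j$ of multiplicities $\psi_jd$. Suppose $\tilde W$ has squared $L^2$ norm $s_j^2$ on the $j$th eigenspace. By Cauchy–Schwarz, the largest total budget $\sum_k\pi_k\mathbb E\xi_k^2$ allowed by (2) is $\delta^{-1}(\sum_js_j\sqrt{\lambda_j\psi_j})^2$. This is the constraint in [1, Conjecture 7.1]. The limit law printed there omits the rectification and cannot hold as written, since no training margin lies below $\hat\kappa$. Theorem 4.1(f) gives the corrected law.

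## 5 Distribution-free truncation

Let $m_k(x)=\min_{l\ne k}\langle a_{kl},\hat f(x)\rangle/\tau_{kl}$ be the margin of $x$ as a member of class $k$. If the optimal intercept is not unique, take the one of least norm.

**Theorem 5.1.** *Suppose all classes are nonempty. Suppose the points of class $k$ are i.i.d. from an arbitrary law $P_k$ on $\mathbb R^d$, independently of the other classes. For every $t\ge1$, with probability at least $1-4e^{-t}$, either the data are not separable or*
$$
\sup_s\left|\frac{\#\{i:y_i=k,\ m_k(x_i)\le s\}}{n_k}-P_k\big(\max\{\hat\kappa,m_k(x)\}\le s\big)\right|\le4\sqrt{\frac t{n_k}} .
$$

The bound involves neither $d$ nor the sizes of the other classes, so it covers arbitrarily severe imbalance. The rate cannot be improved. As the proof shows, the points above the margin are conditionally i.i.d. They therefore fluctuate at order $n_k^{-1/2}$ whenever they form a positive fraction of the class and their margins have a continuous law.

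## 6 Discussions

**Scope.** Theorem 4.1 keeps $K$ fixed, gives no rates, and does not cover $\delta=\delta_c$. Some overlap condition is needed in (a) and (c): if the class supports are linearly separated with a fixed gap, the data are separable at every sample size.

**Future work.** Proposition A.1 covers ridge-penalized multinomial regression on the same mixtures. We do not treat the unpenalized estimator. It fails to exist as soon as one group of classes separates from the rest, which is a weaker condition than separability.

---

The proof of Theorem 4.1 has five parts. Appendix A analyzes smooth losses, and Appendix B compares the result with all admissible triples. Appendices C, D and E then treat the margin, the logits and the threshold.

## A Smooth losses

In Appendices A and B only (A1) and (A2) are assumed, and the output dimension $q$ is unrelated to the number of classes. Fix $\rho>0$ and convex $C^3$ losses $\ell_k:\mathbb R^q\to\mathbb R$ with bounded second and third derivatives. Put
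$$
F(\theta)=\tfrac12\langle\theta,\theta\rangle_\rho+\frac1n\sum_i\ell_{y_i}(W^\top x_i+b),\qquad\langle\theta,\theta'\rangle_\rho=\langle W,W'\rangle+\rho\langle b,b'\rangle .
$$
Stack the columns of $W$ into $w\in\mathbb R^{dq}$. For a matrix $M$ with $d\times d$ blocks $M_{ab}$, let $\operatorname{tr}_k(M)=n^{-1}[\operatorname{Tr}M_{ab}\Sigma_k]_{a,b\le q}$. Then $n\operatorname{Tr}(A\operatorname{tr}_kM)=\operatorname{Tr}((A\otimes\Sigma_k)M)$. In deterministic formulas, $n$ stands for $\delta d$.

A *state* is a deterministic tuple $(\bar W^\circ,b^\circ,Q_k^\flat,V_k)$. Let $L_k(g)$ be the solution of $L=-\nabla\ell_k(g+V_kL)$. This map is Lipschitz, with $\nabla L_k=-D(I+V_kD)^{-1}$, where $D=\nabla^2\ell_k(g+V_kL)$. For independent $x\sim P_k$ and $\gamma^\circ\sim\mathsf N(0,I_q)$, define
$$
\begin{gathered}
G_k^\circ=\bar W^{\circ\top}x+b^\circ+(Q_k^\flat)^{1/2}\gamma^\circ,\qquad\Lambda_k=L_k(G_k^\circ),\qquad U_k^\circ=G_k^\circ+V_k\Lambda_k,\\
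A_k=-\mathbb E\nabla L_k(G_k^\circ),\qquad\Omega_k=\mathbb E\Lambda_k\Lambda_k^\top,\\
\mathcal A=\sum_k\pi_kA_k\otimes\Sigma_k,\qquad\mathcal O=\sum_k\pi_k\Omega_k\otimes\Sigma_k,\qquad R=(I+\mathcal A)^{-1}.
\end{gathered}
$$
Let $H_k^\circ\in\mathbb R^{d\times q}$ be independent, with i.i.d. $\mathsf N(0,\Omega_k)$ rows. Define $W^\circ=\bar W^\circ+\tilde W^\circ$ by
$$
\tilde w^\circ=R\sum_k\sqrt{\pi_k/n}\ \operatorname{vec}(\Sigma_k^{1/2}H_k^\circ). \tag{A.1}
$$
Then $Q_k^\circ:=\mathbb E\tilde W^{\circ\top}\Sigma_k\tilde W^\circ=\operatorname{tr}_k(R\mathcal OR)$. Put $\theta^\circ=(W^\circ,b^\circ)$ and
$$F^\circ=\tfrac12\mathbb E\langle\theta^\circ,\theta^\circ\rangle_\rho+\sum_k\pi_k\mathbb E\ell_k(U_k^\circ).$$

**Proposition A.1.** *There is a bounded sequence of states, with $V_k\succ0$, that satisfies up to $o(1)$*
$$
\bar W^\circ=\sum_k\pi_k\mathbb E[x\Lambda_k^\top],\qquad\rho b^\circ=\sum_k\pi_k\mathbb E\Lambda_k,\qquad V_k=\operatorname{tr}_k(R),\qquad Q_k^\flat=Q_k^\circ. \tag{A.2}
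$$
*The minimizer of $F$ satisfies the limits in Theorem 4.1(d) with $\theta^\circ$ in place of $\theta^*$. Its ELD and TLD are $o_{\mathbb P}(1)$-close in $W_2$ to the laws of $U_k^\circ$ and $G_k^\circ$. Moreover,*
$$
\min F=F^\circ+o_{\mathbb P}(1),\qquad\sum_k\pi_k\mathbb E\langle\Lambda_k,U_k^\circ\rangle=\mathbb E\langle\theta^\circ,\theta^\circ\rangle_\rho+o(1). \tag{A.3}
$$

*Proof.* Appending the constant coordinate $\rho^{-1/2}$ to $x$ absorbs $b$ into $W$. This is harmless, because the only lower bound on $\Sigma_k$ used in this proof is $\operatorname{Tr}\Sigma_k\ge cd$.

Let $X_i=I_q\otimes x_i$. Write $Y=\tilde O(a)$ if $\|Y/a\|_p\le C_{p,s}n^s$ for all $p,s>0$, uniformly in the indices. For $v$ and $M$ independent of $x_i$, (A2) gives
$$
X_i^\top v=\tilde O(|v|),\qquad n^{-1}X_i^\top MX_i=\operatorname{tr}_{y_i}(M)+\tilde O(\|M\|n^{-1/2}).
$$
The minimizer satisfies $|w|\le|\nabla F(0)|$, so it is bounded in every $L^p$. Put $u_i=X_i^\top w$ and $\lambda_i=-\nabla\ell_{y_i}(u_i)$. Stationarity reads $w=n^{-1}\sum_iX_i\lambda_i$.

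**Step 1: Leaving one out.** Let $w^{(i)}$ minimize $F$ without its $i$th term, and let $R^{(i)}\preceq I$ be the inverse Hessian of that problem at $w^{(i)}$. Put $g_i=X_i^\top w^{(i)}$ and $V^{(i)}=X_i^\top R^{(i)}X_i/n$.

Let $\lambda$ solve $\lambda=-\nabla\ell_{y_i}(g_i+V^{(i)}\lambda)$. Monotonicity of the gradient gives $|V^{(i)}\lambda|\le\|V^{(i)}\|\,|\nabla\ell_{y_i}(g_i)|$, so $\lambda$ is bounded in every $L^p$.

Set $w'=w^{(i)}+R^{(i)}X_i\lambda/n$. For $j\ne i$ we have $X_j^\top(w'-w^{(i)})=\tilde O(n^{-1/2})$. Taylor expansion then gives $\nabla F(w')=n^{-1}\sum_{j\ne i}X_jr_j$ with $r_j=\tilde O(1/n)$. Hence $|w-w'|\le|\nabla F(w')|=\tilde O(1/n)$, and
$$
w-w^{(i)}=R^{(i)}X_i\lambda_i/n+\tilde O(1/n),\qquad u_i=g_i+V^{(i)}\lambda_i+\tilde O(n^{-1/2}). \tag{A.4}
$$
In particular, $u_i$ and $\lambda_i$ are bounded in every $L^p$. For $v$ independent of $x_i$,
$$
|w-w^{(i)}|=\tilde O(n^{-1/2}),\qquad\langle v,w-w^{(i)}\rangle=\tilde O(|v|/n). \tag{A.5}
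$$

**Step 2: Concentration.** Let $\varphi$ be smooth with compact support. Let $h(w)$ be a bounded linear or quadratic form, or $\mathbb E_x\varphi(W^\top x)$. Expanding at $w^{(i)}$ and using (A.5) gives $h(w)-h(w^{(i)})=\tilde O(1/n)$. The same holds for $n^{-1}\sum_{j:y_j=k}\varphi(u_j)$, compared with its value at $w^{(i)}$ with the $i$th term omitted.

By Efron–Stein, these quantities have variance $\tilde O(1/n)$. Fourth moments are bounded, so each ELD and TLD is $o_{\mathbb P}(1)$-close to its mean in $W_2$.

**Step 3: The Hessian.** Let $\hat R=\nabla^2F(w)^{-1}$, $D_i=\nabla^2\ell_{y_i}(u_i)$ and $\hat V_k=\operatorname{tr}_k\hat R$. By (A.5), in operator norm,
$$\hat R^{-1}=(R^{(i)})^{-1}+X_iD_iX_i^\top/n+\tilde O(n^{-1/2}).$$
The resolvent identity gives
$$V^{(i)}=\hat V_{y_i}+\tilde O(n^{-1/2}),\qquad X_i^\top\hat R=(I+V^{(i)}D_i)^{-1}X_i^\top R^{(i)}+\tilde O(1).$$
For deterministic bounded $M$, insert these in the identity $\operatorname{Tr}(M-\hat RM)=n^{-1}\sum_i\operatorname{Tr}(D_iX_i^\top\hat RMX_i)$. The result is
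$$
n^{-1}\operatorname{Tr}\big((I+\hat{\mathcal A})\hat RM\big)=n^{-1}\operatorname{Tr}M+o_{\mathbb P}(1).
$$
Here $\hat{\mathcal A}=\sum_k\pi_k\hat A_k\otimes\Sigma_k$, and $\hat A_k$ is the average of $D_i(I+\hat V_kD_i)^{-1}$ over class $k$. The $\hat A_k$ lie in a compact set of fixed dimension. A finite net therefore allows us to replace $M$ by $M(I+\hat{\mathcal A})^{-1}$, which gives
$$
n^{-1}\operatorname{Tr}(\hat RM)=n^{-1}\operatorname{Tr}\big((I+\hat{\mathcal A})^{-1}M\big)+o_{\mathbb P}(1). \tag{A.6}
$$

For a tuple $V=(V_k)$ of positive definite matrices, define
$$\mathcal A(V)=\sum_k\pi_k\,\mathbb E[D_i(I+V_kD_i)^{-1}]\otimes\Sigma_k,\qquad\Phi(V)_k=\operatorname{tr}_k\big((I+\mathcal A(V))^{-1}\big),$$
where $i$ is any index in class $k$. Step 2 and (A.6) give $\hat V=\Phi(\hat V)+o_{\mathbb P}(1)$.

We have $\|\mathcal A(V)\|\le C_0$ for all $V$, so $cI\preceq\Phi_k\preceq CI$. If $V\preceq tV'$ with $t\ge1$, then $\mathcal A(V)\succeq\mathcal A(V')/t$. For $0\le a\le C_0$, the AM–GM inequality gives $1+a/t\ge t^{-s}(1+a)$ with $s=C_0/(1+C_0)$. Hence $\Phi(V)\preceq t^s\Phi(V')$.

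So $\Phi$ is a strict contraction for the complete metric $\log\min\{t:V\preceq tV',\ V'\preceq tV\}$. Let $V$ be its fixed point. Then $\hat V-V\to0$ in probability, and (A.4) gives
$$
\lambda_i=L_k(g_i)+o(1),\qquad u_i=g_i+V_kL_k(g_i)+o(1)\quad\text{in }L^2,\qquad k=y_i. \tag{A.7}
$$

**Step 4: Test logits.** Let $\tilde w=w-\mathbb Ew$, and let $v=N\tilde w\in\mathbb R^d$ for a deterministic bounded matrix $N$. Let $d_j$ be the martingale differences of $v$ when the samples are revealed in order, and let $v_j$ be their partial sums. Since $w^{(j)}$ does not depend on sample $j$, (A.5) gives
$$|d_j|=\tilde O(n^{-1/2}),\qquad\langle a,d_j\rangle=\tilde O(|a|/n)$$
whenever $a$ depends only on earlier samples. Hence
$$\Big|\sum_jd_jd_j^\top\Big|^2=\sum_{i,j}\langle d_i,d_j\rangle^2=\tilde O(1/n).$$
For a fresh $x\sim P_k$, (A2) then yields
$$
\sum_j\langle x,d_j\rangle^2=\sum_jd_j^\top\Sigma_kd_j+o_{\mathbb P}(1)=v^\top\Sigma_kv-2\sum_j\langle\Sigma_kv_{j-1},d_j\rangle+o_{\mathbb P}(1).
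$$
The last sum is a martingale with increments $\tilde O(1/n)$, and $v^\top\Sigma_kv$ concentrates by Step 2. Also $\max_j|\langle x,d_j\rangle|=\tilde O(n^{-1/2})$.

Apply the martingale CLT conditionally on $x$. Outside a set of $x$ of vanishing probability, $\langle x,v\rangle$ is asymptotically $\mathsf N(0,\mathbb Ev^\top\Sigma_kv)$. Put $X=I_q\otimes x$. By Cramér–Wold, $(X^\top\tilde w,X^\top M\tilde w)$ is asymptotically Gaussian and independent of any bounded linear forms of $x$. By (A.5), the same holds with $(x_i,w^{(i)})$ in place of $(x,w)$.

**Step 5: The equations.** Define the state by $\bar W^\circ=\mathbb EW$, $Q_k^\flat=\mathbb E\tilde W^\top\Sigma_k\tilde W$, and the $V_k$ of Step 3. Steps 2 and 4 and (A.7) identify the ELD and the TLD. It follows that $\mathcal A(V)=\mathcal A+o(1)$, so $V_k=\operatorname{tr}_kR+o(1)$. Taking expectations in the stationarity equation, tested against arbitrary unit vectors, gives the first two equations of (A.2).

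Next, $\mathbb E\langle M\tilde w,\tilde w\rangle=n^{-1}\sum_i\mathbb E\langle X_i^\top M\tilde w,\lambda_i\rangle$. By (A.4) and (A.6),
$$X_i^\top M\tilde w=X_i^\top M(w^{(i)}-\mathbb Ew)+\operatorname{tr}_{y_i}(MR)\lambda_i+o(1)\quad\text{in }L^2.$$
Evaluate the contribution of the first term by Step 4, (A.7) and Gaussian integration by parts. This gives
$$
\mathbb E\langle M\tilde w,\tilde w\rangle=-\mathbb E\langle M\tilde w,\mathcal A\tilde w\rangle+n^{-1}\operatorname{Tr}(\mathcal OMR)+o(1).
$$
Replacing $M$ by $RM$, we obtain
$$\mathbb E\langle M\tilde w,\tilde w\rangle=n^{-1}\operatorname{Tr}(MR\mathcal OR)+o(1)=\mathbb E\langle M\tilde w^\circ,\tilde w^\circ\rangle+o(1).$$
This proves the last equation of (A.2) and, with Step 2, the parameter limits. Finally, (A.3) follows from these limits and the identity $n^{-1}\sum_i\langle\lambda_i,u_i\rangle=|w|^2$. ∎

## B Comparison with admissible triples

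**Lemma B.1.** *For the states of Proposition A.1, the following hold.*

*(a) The triple $(W^\circ,b^\circ,\xi^\circ)$ with $\xi_k^\circ=\operatorname{tr}_k(R)\Lambda_k$ is $\delta$-admissible. Its logits differ from $G_k^\circ$ and $U_k^\circ$ by $o(1)$ in $L^2$.*

*(b) For any $\delta$-admissible triple, one can couple $W$ with $W^\circ$, and each $(x,\gamma,\xi_k)$ with $(x,\gamma^\circ)$, using the same $x$, so that*
$$
\sum_k\pi_k\mathbb E\langle\Lambda_k,U_k\rangle=\mathbb E\langle\theta,\theta^\circ\rangle_\rho+o(1)\|\theta\|_2, \tag{B.1}
$$
$$
\|(G_k-b)-(G_k^\circ-b^\circ)\|_2+\|\xi_k-V_k\Lambda_k\|_2\le C\|W-W^\circ\|_2+o(1), \tag{B.2}
$$
$$
\tfrac12\mathbb E\langle\theta,\theta\rangle_\rho+\sum_k\pi_k\mathbb E\ell_k(U_k)\ge F^\circ+\tfrac12\|W-W^\circ\|_2^2-o(1)(1+\|\theta\|_2). \tag{B.3}
$$
*The $o(1)$ terms are uniform over triples. The constant $C$ does not depend on $\rho$ or on the losses.*

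*Proof.* Let $h\in\mathbb R^d$ be such that the rows of $(h,H_k^\circ)$ are i.i.d. centered Gaussian, independent of the other $H_l^\circ$. Let $p\in\mathbb R^q$ be the covariance of an entry of $h$ with its row of $H_k^\circ$. By (A.1),
$$
\mathbb E[W^{\circ\top}\Sigma_k^{1/2}h]=\sqrt{n\pi_k}\,\operatorname{tr}_k(R)\,p. \tag{B.4}
$$

(a) Write $H_k^\circ=H_k\Omega_k^{1/2}$. Then (B.4) gives $B_k=\sqrt{n\pi_k}\,\Omega_k^{1/2}\operatorname{tr}_k(R)$, so (2) holds with equality. The claim about logits follows from (A.2).

(b) By (2), we can write $\xi_k=B_k^\top\zeta_k/\sqrt{n\pi_k}$ with $\mathbb E\zeta_k\zeta_k^\top\preceq I_m$. We construct the two couplings together by a fixed point argument.

Take $m\times q$ matrices $\Gamma_k$ with $\Gamma_k^\top\Gamma_k\preceq\Omega_k$. Using fresh standard Gaussian matrices $H_k'$, set
$$H_k^\circ=H_k\Gamma_k+H_k'(\Omega_k-\Gamma_k^\top\Gamma_k)^{1/2}.$$
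This couples $W^\circ$ with $W$. The cross-covariance $\Theta_k=\mathbb E\tilde W^\top\Sigma_k\tilde W^\circ$ is linear in $\Gamma$. It equals $Q_k^{1/2}O_k(Q_k^\circ)^{1/2}$, where $O_k=Q_k^{-1/2}\Theta_k(Q_k^\circ)^{-1/2}$, formed with pseudoinverses, is a contraction.

With a fresh $\gamma'$, set $\gamma^\circ=O_k^\top\gamma+(I-O_k^\top O_k)^{1/2}\gamma'$. This couples $\Lambda_k$ with $\zeta_k$. The map $\Gamma\mapsto(\mathbb E\zeta_k\Lambda_k^\top)_k$ is continuous, and it preserves the compact convex set $\{\Gamma_k^\top\Gamma_k\preceq\Omega_k\}$. Use a fixed point, which exists by Brouwer's theorem.

The three parts of $U_k$ now contribute as follows:
$$
\begin{aligned}
\sum_k\pi_k\mathbb E\langle\Lambda_k,\bar W^\top x+b\rangle&=\langle\bar W,\bar W^\circ\rangle+\rho\langle b,b^\circ\rangle+o(1)\|\theta\|_2,\\
\sum_k\pi_k\mathbb E\langle\Lambda_k,Q_k^{1/2}\gamma\rangle&=-\sum_k\pi_k\operatorname{Tr}(A_k\Theta_k)+o(1)\|\theta\|_2=-\mathbb E\langle\tilde w,\mathcal A\tilde w^\circ\rangle+o(1)\|\theta\|_2,\\
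\sum_k\pi_k\mathbb E\langle\Lambda_k,\xi_k\rangle&=\sum_k\sqrt{\pi_k/n}\,\operatorname{Tr}(B_k^\top\Gamma_k)=\mathbb E\langle\tilde w,(I+\mathcal A)\tilde w^\circ\rangle.
\end{aligned}
$$
The first line uses (A.2), the second Gaussian integration by parts, and the third (A.1). Their sum is (B.1). Inequality (B.3) follows from (B.1), (A.3) and the convexity bound $\ell_k(U_k)\ge\ell_k(U_k^\circ)-\langle\Lambda_k,U_k-U_k^\circ\rangle$.

For the first term in (B.2), note that
$$\mathbb E|Q_k^{1/2}\gamma-(Q_k^\circ)^{1/2}\gamma^\circ|^2=\mathbb E|\Sigma_k^{1/2}(\tilde W-\tilde W^\circ)|^2.$$
For the second term, add independent centered noise to $\zeta_k$ to obtain $\zeta_k^+$ with second moment $I_m$. Put $\xi_k^+=B_k^\top\zeta_k^+/\sqrt{n\pi_k}$. The rows of $(H_k,H_k^\circ)$ have the same second moments as $(\zeta_k^+,\Lambda_k)$. Hence each linear form $Y$ in $(\zeta_k^+,\Lambda_k)$ corresponds to a Gaussian vector $h$ with covariance $(\mathbb EY^2)I_d$. By (B.4) and the definition of $B_k$,
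$$
\sqrt{n\pi_k}\ \mathbb E[(\xi_k^+-\xi_k^\circ)Y]=\mathbb E[(W-W^\circ)^\top\Sigma_k^{1/2}h].
$$
Taking $Y$ to be each coordinate of $\xi_k^+-\xi_k^\circ$ gives $\|\xi_k^+-\xi_k^\circ\|_2\le C\|W-W^\circ\|_2$. Removing the independent noise only decreases the left side. ∎

## C Margin convergence: proof of Theorem 4.1(b)

For $\varepsilon>0$ put $\eta=e^{-1/\varepsilon}$. Let $\psi$ be $t_+^2/2$ convolved with a smooth even density supported on $[-\eta,\eta]$. Apply Appendix A with
$$
\rho=\varepsilon,\qquad\ell_k(u)=\varepsilon^{-1}\sum_{l\ne k}\psi(\tau_{kl}-\langle a_{kl},u\rangle).
$$
Define the violation by $v_k(u)^2=\sum_{l\ne k}(\tau_{kl}-\langle a_{kl},u\rangle)_+^2$. It satisfies $v_k^2\le2\varepsilon\ell_k\le v_k^2+q\eta^2$. Moreover, $\Lambda_k=\sum_l\alpha_{kl}a_{kl}$, where
$$
\alpha_{kl}\ge0,\qquad\big|\varepsilon\alpha_{kl}-(\tau_{kl}-\langle a_{kl},U_k^\circ\rangle)_+\big|\le\eta,\qquad\alpha_{kl}=0\ \text{ if }\langle a_{kl},U_k^\circ\rangle>\tau_{kl}+\eta. \tag{C.1}
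$$

Let $\varepsilon=\varepsilon_d\to0$ so slowly that all errors in Proposition A.1 and Lemma B.1 are at most $\eta$, with probability tending to one when they are random. From now on, constants do not depend on $\varepsilon$. In particular $V_k\preceq CI$, because $R\preceq I$. Put $\kappa^\circ=(2F^\circ)^{-1/2}$.

Average the constraints $(k,l)$ and $(l,k)$ over their classes. This shows $\hat\kappa+|\hat b|\le C\max_k|\bar x_k|$, where $\bar x_k$ is the sample mean of class $k$. The bound has all moments bounded and is at most $C$ with probability tending to one. So it suffices to prove convergence in probability. The same averaging, with (3), gives $\kappa+|b|\le C$ for feasible points of (4) with $\kappa\ge0$.

**Step 1: A restricted lower bound.** We claim that, with probability tending to one,
$$
\frac{|\lambda|}{\sqrt n}\le\frac Cn\Big(\Big|\sum_i\lambda_ix_i\Big|+\sum_i|\lambda_i|\Big)\qquad\text{for all }\lambda\in\mathbb R^n. \tag{C.2}
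$$
Let $Z$ have rows $z_i$. Work on the event that $\|Z\|\le C_0\sqrt n$ and $\min_i|z_i|^2\ge2c_0n$. For a fixed unit vector $\lambda$, put $s_i=\sum_{j\le i}\lambda_jz_j$. Then
$$|Z^\top\lambda|^2=\sum_i\lambda_i^2|z_i|^2+2\sum_i\lambda_i\langle s_{i-1},z_i\rangle .$$
On our event we may multiply the $i$th term of the last sum by $\mathbf 1\{|s_{i-1}|\le C_0\sqrt n\}$. The sum is then a sub-Gaussian martingale with variance proxy $Cn$. So our event and $|Z^\top\lambda|^2\le c_0n$ occur together with probability at most $e^{-c_1n}$.

For small fixed $\sigma$, the $\sigma n$-sparse unit vectors have a $\sqrt{c_0}/(2C_0)$-net of size at most $e^{c_1n/2}$. Therefore $|Z^\top\lambda|\ge c\sqrt n|\lambda|$ for all $\sigma n$-sparse $\lambda$. For general $\lambda$, deleting the $\sigma n$ largest entries leaves a vector of norm at most $\sum_i|\lambda_i|/\sqrt{\sigma n}$. The means contribute at most $C\sum_i|\lambda_i|$. This proves (C.2).

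**Step 2: The empirical margin.** By the minimax theorem applied to (1), there are $\beta_{il}\ge0$ such that the vectors $\lambda_i=\sum_l\beta_{il}a_{y_il}$ satisfy
$$\frac1n\sum_{i,l}\beta_{il}\tau_{y_il}=1,\qquad\sum_i\lambda_i=0,\qquad\Big|\frac1n\sum_ix_i\lambda_i^\top\Big|=\hat\kappa .$$
Applying (C.2) to each coordinate gives $n^{-1}\sum_{i,l}\beta_{il}^2\le C$. For any $(W,b)$, let $\bar v^2=n^{-1}\sum_iv_{y_i}(W^\top x_i+b)^2$. Summing $\tau_{y_il}\le\langle a_{y_il},u\rangle+(\tau_{y_il}-\langle a_{y_il},u\rangle)_+$ at the training logits, with weights $\beta_{il}/n$, gives
$$
1\le\hat\kappa|W|+C\bar v. \tag{C.3}
$$
By Cauchy–Schwarz, $2(\hat\kappa^2+C\varepsilon)\min F\ge1$. If $\hat\kappa>0$, direct substitution gives $2\hat\kappa^2F(\hat\theta/\hat\kappa)\le1+C\varepsilon$. Hence, with probability tending to one,
$$
|\hat\kappa^2-\kappa^{\circ2}|\le C\varepsilon. \tag{C.4}
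$$

**Step 3: The variational margin.** Take a feasible triple of (4) with margin $\kappa>0$, and apply (B.3) to the triple divided by $\kappa$. This gives
$$
(\kappa/\kappa^\circ)^2+\|W-\kappa W^\circ\|_2^2\le1+C\varepsilon. \tag{C.5}
$$
In particular, $\kappa^*\le\kappa^\circ+o(1)$.

For the converse, start from the admissible triple $\kappa^\circ(W^\circ,b^\circ,\xi^\circ)$. It has $\mathbb E|W|^2\le1$, and $U_k$ is within $O(\sqrt\varepsilon)$ of $\mathcal P_k(\kappa^\circ)$ in $L^2$. Put $s=\varepsilon^{1/5}$ and $h=\varepsilon^{1/6}$. Add $sd^{-1/2}\sum_kH_k'$ to $W$, where the $H_k'$ are fresh $d\times q$ standard Gaussian matrices, and append $H_k'$ to $H_k$. The budget in (2) grows by at least $cs^2I$. Each $G_k$ gains an independent Gaussian term $g$ with covariance $O(s^2)$.

Let $\xi_k'$ be the vector from $U_k+g$ to the nearest point of $\mathcal P_k(\kappa^\circ-h)$. Then
$$\|\xi_k'\|_2\le C\sqrt\varepsilon+\|(|g|-ch)_+\|_2=o(s^2).$$
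So $\xi_k+\xi_k'$ satisfies the enlarged budget. After normalization, $\kappa^*\ge(\kappa^\circ-h)_+/\sqrt{1+Cs^2}$. Together with (C.4), this proves part (b). ∎

## D Logit distributions: proof of Theorem 4.1(c)–(f)

Assume $\liminf\kappa^*>0$. Appendix E shows that this holds when $\delta<\liminf\delta_c$. It suffices to argue along subsequences on which all bounded finite-dimensional quantities converge.

For $S\subset[K]$, let $\mathcal Z_S$ be the set of vectors in $\mathcal Z$ supported on $S$. We use a standard fact about flows.

> **Flow fact.** Let $\bar\alpha_{kl}\ge0$ and $\nu_k=\sum_l\bar\alpha_{kl}a_{kl}$, and suppose $\sum_k\pi_k\nu_k=0$. Then $\pi_k\bar\alpha_{kl}$ is a circulation, so no edge of the digraph $\{\bar\alpha_{kl}>0\}$ joins distinct strongly connected components. For each component $S$, the vectors $(\nu_k)_{k\in S}$ span $\mathcal Z_S$.

For the last claim, a vector orthogonal to these $\nu_k$ is harmonic on $S$, hence constant on $S$.

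**Step 1: A priori bounds.** Let $(W_\varepsilon,b_\varepsilon)$ minimize $F$. Strong convexity, Step 2 of Appendix C and (C.5) give
$$
|\hat W/\hat\kappa-W_\varepsilon|\xrightarrow{\rm p}0,\qquad\|W^*/\kappa^*-W^\circ\|_2\to0. \tag{D.1}
$$
At the minimizer, $\hat\kappa^2(|W_\varepsilon|^2+\bar v^2/\varepsilon)\le1+C\varepsilon$. Also (C.3) gives $\hat\kappa^2|W_\varepsilon|^2\ge1-C\bar v$. Thus $\bar v\le C\varepsilon$, and so
$$\|v_k(U_k^\circ)\|_2\le C\varepsilon,\qquad\|\alpha_{kl}\|_2\le C.$$
The norms $\|W^\circ\|_2$ and $|b^\circ|$ are bounded, the latter by averaging the constraints. By (A1), the matrices $Q_k^\circ$ are comparable with each other.

We claim that
$$
a_{kl}^\top Q_k^\circ a_{kl}\ge c\qquad(k\ne l). \tag{D.2}
$$
Otherwise, by (3), both the Gaussian part and $\xi^\circ$ vanish in the direction $a_{kl}$. The function $g(x)=\langle a_{kl},\bar W^{\circ\top}x+b^\circ\rangle$ then satisfies
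$$\mathbb E_{P_k}(\tau_{kl}-g)_++\mathbb E_{P_l}(\tau_{lk}+g)_+\to0 .$$
By (A3), the coefficients of $g$ tend to zero. This contradicts $\tau_{kl}>0$.

**Step 2: Active constraints connect all classes.** Let $\bar\alpha_{kl}=\lim\mathbb E\alpha_{kl}$. By (A.2), $\sum_k\pi_k\nu_k=\lim\varepsilon b^\circ=0$. Suppose the digraph is not strongly connected. By the flow fact, some partition $(S,S^c)$ has no edges across it.

By (D.2), the common range of the limits of the $Q_k^\circ$ contains a vector $u$ with distinct coordinates. Label the partition so that the largest coordinate of $u$ has index $l^*\in S^c$. Let $k$ index the largest coordinate within $S$.

Consider the event that $|\bar W^{\circ\top}x+b^\circ|\le C$ and the Gaussian part of $G_k^\circ$ is within distance $1$ of $tu$, for a large constant $t$. It has probability at least $c$. On it, $G_k^\circ$ is bounded and
$$\langle a_{kl},G_k^\circ\rangle\ge\tau_{kl}+1\quad(l\in S\setminus\{k\}),\qquad\langle a_{kl^*},G_k^\circ\rangle\le-1 .$$
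Using $V_k\preceq CI$ and (C.1), on this event
$$
c|U_k^\circ-G_k^\circ|^2\le\langle\Lambda_k,V_k\Lambda_k\rangle\le\sum_l\alpha_{kl}\big(\tau_{kl}+\eta-\langle a_{kl},G_k^\circ\rangle\big)\le C\sum_{l\notin S}\alpha_{kl}.
$$
Since $v_k(U_k^\circ)\to0$, the left side is bounded below on most of the event. So $\sum_{l\notin S}\bar\alpha_{kl}>0$, a contradiction.

The $\nu_k$ therefore span $\mathcal Z$. Hence $\sum_k\pi_k\Omega_k\succeq cI$ and $cI\preceq\mathcal O\preceq CI$. Put $\bar V=d^{-1}[\operatorname{Tr}R_{ab}]_{a,b}$, which is comparable with each $\operatorname{tr}_kR$. Cauchy–Schwarz and $R^2\preceq R$ give
$$
|\bar Va|^2\le d^{-1}\operatorname{Tr}\big((aa^\top\otimes I)R^2\big)\le a^\top\bar Va,\qquad\text{so}\qquad c\bar V^2\preceq Q_k^\circ\preceq C\bar V. \tag{D.3}
$$

**Step 3: The intercept.** Let $\Delta$ be either $\hat b/\hat\kappa-b^\circ$ or $b^*/\kappa^*-b^\circ$. By feasibility, (D.1), Proposition A.1 and (B.2), we have $\|v_k(U_k^\circ+\Delta)\|_2\to0$. In the first case the norm is taken with $\Delta$ fixed, and the convergence is in probability.

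For an edge $(k,l)$, $\mathbb P(\alpha_{kl}>0)\ge(\mathbb E\alpha_{kl})^2/\mathbb E\alpha_{kl}^2\ge c$. On that event, (C.1) gives $v_k(U_k^\circ+\Delta)\ge-\langle a_{kl},\Delta\rangle-\eta$. Thus $\Delta_k\ge\Delta_l-o(1)$ along every edge. Strong connectivity forces $\Delta\to0$.

**Step 4: The metric does not degenerate.** Let $N$ be the kernel of $\lim\bar V$, and suppose $N\ne0$. By (D.2) and (D.3), $N$ contains no $a_{kl}$.

*A formula for $A_k$.* Since $\|A_k\|\le C/\varepsilon$, we have $R\succeq c\varepsilon I$, and (D.3) gives $Q_k^\flat\succeq c\varepsilon^2I$. The inverse of the map $G_k^\circ\mapsto U_k^\circ$ has Jacobian $I+V_kD$. So $U_k^\circ$ has density at most $C\varepsilon^{-2q}$, and it has bounded second moment. Hence the probability that $|\langle a_{kl},U_k^\circ\rangle-\tau_{kl}|\le\eta$ for some $l$ is smaller than every power of $\varepsilon$.

Off this event, $D=\varepsilon^{-1}\sum_{l\in J}a_{kl}a_{kl}^\top$, where $J$ is the set of violated constraints. Let $T_k=\mathcal Z_{J\cup\{k\}}$ be the random span of these $a_{kl}$. Define $\Upsilon_k\succ0$ by $a_{kl}^\top\Upsilon_ka_{kl'}=\mathbf 1\{l=l'\}$, and put $V_k'=\operatorname{tr}_kR+\varepsilon\Upsilon_k$. For a subspace $T$ with basis matrix $M$, let
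$$Y_k(T)=M(M^\top V_k'M)^{-1}M^\top .$$
Conjugated by $(V_k')^{1/2}$, this is an orthogonal projector. So $Y_k$ is monotone in $T$, and $\operatorname{Tr}(Y_k(T)V_k')=\dim T$. The formula for $D$ gives $A_k=\mathbb EY_k(T_k)+o(1)$.

*Counting dimensions.* Define
$$m(T)=\delta\sum_k\pi_k\mathbb E\dim(T_k\cap T),\qquad e=\delta\varepsilon\sum_k\pi_k\operatorname{Tr}(A_k\Upsilon_k).$$
Since $\mathcal AR=I-R$,
$$
m(\mathcal Z)=q-\operatorname{Tr}\bar V+e+o(1). \tag{D.4}
$$
For a subspace $T$, let $P_T$ be the orthogonal projector onto $R^{1/2}(T\otimes\mathbb R^d)$. Put $\mathcal A_T=\sum_k\pi_k\mathbb EY_k(T_k\cap T)\otimes\Sigma_k$. Then $\mathcal A_T\preceq\mathcal A+o(1)I$, and its range lies in $T\otimes\mathbb R^d$. Therefore
$$\operatorname{Tr}(\mathcal A_TR)\le\operatorname{Tr}(P_T(I-R))+o(d).$$
For a unit vector $a\in T$ we have $P_T\succeq R^{1/2}(aa^\top\otimes I)R^{1/2}$. With (D.3), this gives
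$$
m(T)\le\dim T-|\bar Va|^2+e+o(1). \tag{D.5}
$$

For each possible value of $T_k$, fix a complement $T_k^c$ of $T_k\cap N$ in $T_k$. The limit of $V_k'$ is positive definite on $T_k^c$. So $\mathcal A^c=\sum_k\pi_k\mathbb EY_k(T_k^c)\otimes\Sigma_k$ is bounded. The matrix $\mathcal Y=R^{1/2}(I+\mathcal A^c)R^{1/2}$ thus satisfies both $\mathcal Y\preceq(1+o(1))I$ and $\mathcal Y\preceq CR$.

Let $P=P_{N^\perp}$, with the complement taken in $\mathcal Z$. The matrix $(I-P)R^{1/2}$ vanishes on $N^\perp\otimes\mathbb R^d$. Hence $\operatorname{Tr}((I-P)R)\le d\operatorname{Tr}(\bar V|_N)=o(d)$, and so $\operatorname{Tr}\mathcal Y\le d(q-\dim N)+o(d)$. This says
$$\operatorname{Tr}\bar V+m(\mathcal Z)-m(N)\le q-\dim N+o(1).$$
Combining it with (D.4),
$$
m(N)\ge\dim N+e-o(1). \tag{D.6}
$$

*The contradiction.* The orthogonal complement of $N$ in $\mathbb R^K$ contains the constant vectors, and $N$ contains no $a_{kl}$. So we can choose $\phi\perp N$ with distinct nonzero coordinates. Coordinatewise multiplication by $\phi$ maps $N$ injectively into $\mathcal Z$ and preserves supports. Hence $\dim\phi N=\dim N$ and $m(\phi N)=m(N)$.

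Now (D.5) and (D.6) give $\bar Va\to0$ for every $a\in\phi N$, so $\phi N\subset N$. For $a\in N$, it follows that $\sum_l\phi_l^ja_l=0$ for all $j\ge0$. The Vandermonde matrix is invertible, so $a=0$. This contradicts $N\ne0$.

We conclude that $V_k\succeq cI$. By (D.3), $Q_k^\circ\succeq cI$ as well.

**Step 5: Completing the proof.** Define $U_k^\sharp$ by $\langle a_{kl},U_k^\sharp\rangle=\max\{\langle a_{kl},U_k^\circ\rangle,\tau_{kl}\}$, and put
$$\Lambda_k^\sharp=\varepsilon^{-1}\sum_l(\tau_{kl}-\langle a_{kl},U_k^\circ\rangle)_+\,a_{kl}.$$
The optimality conditions for a projection give $U_k^\sharp=\Pi^{V_k}_{k,1}(U_k^\sharp-V_k\Lambda_k^\sharp)$. We have $\|U_k^\sharp-U_k^\circ\|_2\le C\varepsilon$ and $|\Lambda_k^\sharp-\Lambda_k|\le C\eta/\varepsilon$. By Step 4 the projection is uniformly Lipschitz. Therefore
$$\|U_k^\circ-\Pi^{V_k}_{k,1}(G_k^\circ)\|_2\to0.$$

By (D.1), Step 3 and (B.2), the pair $(G_k^*,U_k^*)/\kappa^*$ is $o(1)$-close in $L^2$ to $(G_k^\circ,U_k^\circ)$. This proves (c). By (D.1), Step 3 and the operator norm bound, the training and test logits of $\hat f/\hat\kappa$ are $o_{\mathbb P}(1)$-close in mean square to those of $(W_\varepsilon,b_\varepsilon)$. Proposition A.1 then gives (d) and (f). Part (e) follows from (f), because $G_k^*$ has uniformly bounded density and second moment. ∎

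**Proof of Corollary 4.2.** When $\Sigma_k=I$, all $Q_k$ equal one matrix $Q$. Bessel's inequality gives $\sum_kB_k^\top B_k\preceq dQ$, so (2) implies the pooled budget.

Conversely, given the pooled budget, take
$$\tilde W=\sum_kH_k\big(\delta\pi_k\mathbb E[\xi_k\xi_k^\top]/d\big)^{1/2}$$
and add independent noise to bring its second moment to $Q$. Then (2) holds. The component of $\bar W$ orthogonal to $\mathbb R^r$ can be moved into $Q$ without changing the law of $G_k$ or the norm. So the two problems are equivalent.

A maximizer exists because $(M,Q,b)$ ranges over a compact set and $\xi$, which may be taken as a function of the underlying Gaussian vector, over a weakly compact one. Apply Theorem 4.1 to this fixed maximizer. The matrices $\operatorname{tr}_kR$ coincide, and any limit point of them serves as $V$. ∎

## E Phase transition: proof of Theorem 4.1(a)

A vanishing margin does not by itself exclude separability. The next lemma closes this gap after an arbitrarily small increase of $\delta$.

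**Lemma E.1.** *Suppose $\kappa^*(\delta)\to0$ along a sequence of dimensions, and let $\delta'>\delta$. Along a subsequence, there are $c>0$ and $S\subset[K]$ with $|S|\ge2$ such that every $\delta'$-admissible triple with values in $\mathcal Z_S$ satisfies*
$$
\sum_{k,l\in S}\mathbb E\langle a_{kl},U_k\rangle_-\ge c\|\theta\|_2 .
$$

*Proof.* Use the states of Appendix C at ratio $\delta$. By part (b), $\hat\kappa\to0$ in probability, so we may let $\varepsilon\to0$ slowly enough that $\hat\kappa^2\le\varepsilon$ with probability tending to one. Then (C.4) and the trial point $\theta=0$ give $c/\varepsilon\le F^\circ\le C/\varepsilon$.

Put $\alpha'=\varepsilon\alpha$. By (C.1), $\|\alpha'\|_2\le C$. Convexity, applied at the apex of $\mathcal P_k(1)$, gives
$$\ell_k(U_k^\circ)\le\sum_l\alpha_{kl}\tau_{kl}-\langle\Lambda_k,U_k^\circ\rangle+o(1).$$
With (A.3), this shows $\sum_{k,l}\mathbb E\alpha'_{kl}\ge c\varepsilon F^\circ-o(1)\ge c$. Multiplying (B.1) by $\varepsilon$ gives
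$$
\sum_{k,l}\pi_k\mathbb E\big[\alpha'_{kl}\langle a_{kl},U_k\rangle\big]=o(1), \tag{E.1}
$$
uniformly over $\delta$-admissible triples with $\|\theta\|_2\le1$.

Pass to a subsequence on which $\mathbb E\alpha'_{kl}\to\bar\alpha_{kl}$. Taking $W=0$ in (E.1) shows $\sum_k\pi_k\nu_k=0$. Let $S$ be a strongly connected component containing an edge.

Suppose the lemma fails for $S$. Then there are $\delta'$-admissible triples in $\mathcal Z_S$ with $\|\theta\|_2=1$ and $\sum_{k,l\in S}\mathbb E\langle a_{kl},U_k\rangle_-\to0$. Put
$$\Xi_k=\frac{B_k^\top B_k}{\delta'\pi_kd},\qquad\sigma_k=(\nu_k^\top\Xi_k\nu_k)^{1/2},\qquad h=\sqrt{\delta'/\delta}-1 .$$
Fix $M>0$. For $k\in S$, replace $\xi_k$ by
$$\xi_k\mathbf 1\{|\xi_k|\le M\}+h\,\Xi_k\nu_k/\sigma_k,$$
with $0/0=0$. For $k\notin S$, replace $\xi_k$ by $0$. By Minkowski's inequality, the new triple is $\delta$-admissible.

Insert it in (E.1). The deterministic shifts contribute $h\sum_{k\in S}\pi_k\sigma_k+o(1)$. For fixed $M$, the remaining logits are bounded in $L^4$, and their terms behave as follows.

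- Terms with $k,l\notin S$ vanish.
- Terms with exactly one index in $S$ tend to zero. Indeed, $\alpha'_{kl}\to0$ in $L^1$, hence in $L^{4/3}$.
- Terms with $k,l\in S$ are at least $-o(1)-C\|G_k\mathbf 1\{|\xi_k|>M\}\|_2\ge-o(1)-CM^{-1/2}$.

Letting $M\to\infty$ gives $\sigma_k\to0$ for $k\in S$. So the original triples satisfy $\langle\nu_k,\xi_k\rangle\to0$ in $L^2$, and therefore $\mathbb E\langle\nu_k,G_k\rangle_-\to0$.

The variable $\langle\nu_k,G_k\rangle$ is a term bounded in $L^2$ plus an independent Gaussian of variance $\nu_k^\top Q_k\nu_k$. This variance must tend to zero. The $\nu_k$ span $\mathcal Z_S$, so $\|\tilde W\|_2\to0$, and (3) gives $\|\xi_k\|_2\to0$. Now (A3), applied to each pair in $S$, forces $(\bar W,b)\to0$. This contradicts $\|\theta\|_2=1$. ∎

**Below the threshold.** Let $\delta<\delta'<\liminf\delta_c$, and suppose $\kappa^*(\delta)\to0$ along a subsequence. For large $d$, some $\delta'$-admissible triple has positive margin. Its orthogonal projection onto $\mathcal Z_S$ is admissible and nonzero, and it makes the sum in Lemma E.1 vanish. This is a contradiction. So $\liminf\kappa^*(\delta)>0$, and part (b) gives separability.

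**Above the threshold.** Let $\limsup\delta_c<\delta_0<\delta'<\delta$. Then $\kappa^*(\delta_0)=0$ for large $d$. Any subsequence has a further subsequence on which Lemma E.1 holds at $\delta'$ for some $S$. It suffices to work along that one.

Split each class in $S$ into a main part of size $\lfloor\delta'\pi_kd\rfloor$ and a reserve. Let $\mathcal D$ be the set of unit vectors $\theta$, with values in $\mathcal Z_S$, such that $\langle a_{kl},f_\theta(x_i)\rangle\ge0$ for all $k,l\in S$ and all main points of class $k$.

Fix distinct $k,l\in S$, and attach random signs $\sigma_j$ to the reserve of class $k$. Let $n'$ be the number of main points plus the size of this reserve. We claim that
$$
\mathbb E\sup_{\theta\in\mathcal D\cup\{0\}}\mathcal R(\theta)\to0,\qquad\text{where}\quad\mathcal R(\theta)=\frac1{n'}\sum_j\sigma_j\langle a_{kl},f_\theta(x_j)\rangle. \tag{E.2}
$$
For fixed $\lambda,t>0$ and $\theta$ with values in $\mathcal Z_S$, consider
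$$
\Psi(\theta)=\frac\lambda2|\theta|^2+\frac1{n'}\sum_{i\ \rm main}\ \sum_{l'\in S}\lambda\log\Big(1+e^{-\langle a_{y_il'},f_\theta(x_i)\rangle/\lambda}\Big)-t\mathcal R(\theta).
$$
Conditionally on the signs, $\Psi/\lambda$ has the form of Appendix A. The signed reserve supplies two extra classes with linear losses.

By Lemma B.1(a), the state of this problem gives a triple whose budgets on the main classes are those of ratio $\delta'$. It extends to the classes outside $S$ by taking $\xi_k=0$. Lemma E.1 bounds the main losses from below, since $\lambda\log(1+e^{-u/\lambda})\ge u_-$. Inequality (3) bounds the linear losses. Thus
$$\min\Psi\ge(c-Ct)\|\theta^\circ\|_2-o_{\mathbb P}(1),$$
with $c,C$ independent of $\lambda$ and $t$.

Fix $t=c/C$. On $\mathcal D$ we have $\Psi\le C\lambda-t\mathcal R$, so $\sup_{\mathcal D}\mathcal R\le C\lambda/t+o_{\mathbb P}(1)$. Since $\lambda$ is arbitrary and the supremum is bounded in $L^2$, (E.2) follows.

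Now condition on the main points and apply symmetrization and contraction. Uniformly over $\theta\in\mathcal D$, the expectation $\mathbb E_{P_k}\langle a_{kl},f_\theta(x)\rangle_-$ exceeds its average over the reserve by at most $o_{\mathbb P}(1)$. By (A3), these expectations sum over $k,l\in S$ to at least $c$.

So with probability tending to one, every $\theta\in\mathcal D$ violates a constraint in the reserve. A separator of the full data, projected onto $\mathcal Z_S$ and normalized, would lie in $\mathcal D$ and violate none. Hence the data are not separable. ∎

## F Distribution-free truncation: proof of Theorem 5.1

Condition on the other classes and write $n=n_k$. Let $\mathcal X$ be a finite collection of class-$k$ points. If $\mathcal X$ together with the other classes is separable, let $f_{\mathcal X}$ be the unit-margin classifier that minimizes $|W|$ and then $|b|$. Let $I(\mathcal X)$ be the set of $x$ whose class-$k$ margin under $f_{\mathcal X}$ exceeds $1$. If the data are not separable, put $I(\mathcal X)=\emptyset$. On the full sample, $f_{\mathcal X}=\hat f/\hat\kappa$.

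Adding satisfied constraints does not change the solution. By strict convexity, neither does deleting inactive ones. So for a nonempty collection $\mathcal X'$,
$$
\mathcal X'\subset I(\mathcal X)\iff\mathcal X'\subset I(\mathcal X\cup\mathcal X'),\qquad\text{and then }f_{\mathcal X}=f_{\mathcal X\cup\mathcal X'}. \tag{F.1}
$$
For the full sample, let $\mathcal B=\{i:x_i\notin I\}$, $N=n-|\mathcal B|$ and $p=P_k(I)$. By (F.1), for any fixed index set $B$,
$$
\{\mathcal B=B\}=\{x_i\notin I(\mathcal X_B)\text{ for }i\in B\}\cap\{x_i\in I(\mathcal X_B)\text{ for }i\notin B\}. \tag{F.2}
$$

**Step 1: Above the margin.** By (F.2), given $\mathcal B$ and its points, the classifier is determined and the other $N$ points are i.i.d. from $P_k(\cdot\mid I)$. Apply the DKW inequality to their margins. With probability at least $1-2e^{-t}$, the supremum in the theorem is at most
$$\sqrt{t/(2n)}+|N/n-p| .$$

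**Step 2: The atom.** Identity (F.2) also gives
$$\mathbb P(|\mathcal B|=j,\ p\in{\rm d}p)=\binom njp^{n-j}\omega_j({\rm d}p),$$
where the measures $\omega_j$ do not depend on $n$. These probabilities sum to one at every sample size. Using the sizes $n+r$ and $n-r$, we obtain
$$
\mathbb E\Big[p^r\prod_{i=1}^r\frac{n+i}{N+i}\Big]\le1,\qquad\mathbb E\Big[\mathbf 1\{N\ge r\}\,p^{-r}\prod_{i=0}^{r-1}\frac{N-i}{n-i}\Big]\le1 .
$$
By Markov's inequality, with probability at least $1-2e^{-t}$,
$$
e^{-t/r}p\le\frac{N+r}{n+r}\qquad\text{and}\qquad e^{-t/r}\,\frac{(N-r)_+}n\le p .
$$
Thus $|N/n-p|\le t/r+r/n$. Take $r=\lceil\sqrt{nt}\rceil$. For $t\ge1$, the total error is at most $(2+2^{-1/2})\sqrt{t/n}+1/n\le4\sqrt{t/n}$. ∎
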